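\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfp}{\mathfrak{p}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

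\title{Monodromy of $\ell$-adic sheaves with bounded first cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study irreducible lisse $\ell$-adic sheaves $\mcF$ on curves, in any characteristic and with arbitrary ramification.
We prove that the irreducible constituents of $\mcF$ under the identity component of its monodromy group $G$ have dimension at most $(\dim G+1)^{A}(h^{1}(\mcF)+1)$, where $A$ is an absolute constant.
When $h^{1}(\mcF)$ is bounded and the monodromy Lie algebra is simple and irreducible, it follows that, with finitely many exceptions, this algebra is classical and acts on tensors of bounded degree.
The degree is at most two for tamely ramified sheaves, and this is optimal.
These results give an analogue for infinite monodromy groups of the Guralnick--Thompson theorem on covers of bounded genus.
\end{abstract}

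\subjclass[2020]{Primary: 14F20; Secondary: 11S15, 11T23, 14H30, 22E46}

\maketitle

\tableofcontents

\section{Introduction}

Our purpose is to show that an $\ell$-adic sheaf on a curve cannot have both a large rank and a small first cohomology group, unless its connected monodromy group acts through representations of a very restricted kind.

We begin with the setting.
Let $C$ be a smooth projective connected curve over an algebraically closed field of characteristic $p\geq0$, and let $j\colon U\hookrightarrow C$ be a dense open subset.
A lisse $\overline{\mathbb{Q}}_{\ell}$-sheaf $\mcF$ on $U$, where $\ell\neq p$, is a representation of $\pi_{1}(U)$.
The Zariski closure $G$ of the image is the \textit{monodromy group} of $\mcF$.
We call $\mcF$ \textit{Lie-irreducible} if the identity component $G^{\circ}$ acts irreducibly.
The basic numerical invariant of $\mcF$ is
\[
h^{1}(\mcF):=\dim H^{1}(C,j_{\ast}\mcF).
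\]
If $\mcF$ is irreducible, nonconstant and defined over a finite field, this is the degree of its $L$-function.
If $\mcF$ is the permutation sheaf of a finite separable cover $X\rightarrow C$, it is twice the genus of $X$.

In the second example, a bound on $h^{1}$ has strong consequences for $G$.
Guralnick and Thompson \cite{GT90} conjectured that, for $p=0$ and a fixed genus, only finitely many simple groups other than cyclic and alternating groups occur as composition factors of $G$.
The proof was completed by Frohardt and Magaard \cite{FM01}, and the problem for $p>0$ was taken up by Guralnick \cite{Gur03}.
The corresponding problem for infinite groups is the following:
\begin{quote}
Fix an integer $h$, and let the characteristic, the curve and the ramification vary.
Which representations of which connected groups $G^{\circ}$ occur in irreducible sheaves with $h^{1}(\mcF)\leq h$?
\end{quote}
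Already $h=0$ is of interest.
Over $\C$, it is the case of the extremal local systems which appear in mirror symmetry (\cite{CCGGK13}).

Earlier results bearing on this question come from three sources.
\begin{enumerate}
\item\label{method:1}
A local monodromy of special shape, such as a pseudo-reflection, can force $G^{\circ}$ to lie in a short list.
\item\label{method:2}
For a particular $G$-local system, one can try to compute $h^{1}$ for many representations of $G$.
\item\label{method:3}
Scott's inequality \cite{Sco77}, which expresses that $h^{1}\geq0$, can be applied to auxiliary representations and combined with the Hurwitz bound.
\end{enumerate}

Method \eqref{method:1} was used by Beukers--Heckman \cite{BH89} and Katz \cite{Kat88,Kat90} for Kloosterman and hypergeometric sheaves, which satisfy $h^{1}\leq1$.
The general classification theorem of \cite[Chapter 7]{Kat90} requires $p$ to be large compared with the rank.
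For Airy sheaves and hypergeometric sheaves, small characteristics were treated by \v{S}uch \cite{Suc00} and Katz--Tiep \cite{KT25}.
Method \eqref{method:2} appears in the work of Frenkel--Gross \cite{FG09} and Heinloth--Ng\^{o}--Yun \cite{HNY13}.
Both methods start from a prescribed local monodromy, whereas our question prescribes none.

Method \eqref{method:3} is a standard tool in the genus problem for tame covers.
Its difficulty in characteristic $p$ is that the Hurwitz bound fails for wild covers (\cite{Sti73}).
This is the method that we develop.

To state the result, we use the \textit{level} of a representation of a classical Lie algebra (Section \ref{subsec:natural}).
In rank large compared with $L$, the irreducible representations of level at most $L$ are the constituents of the tensor products of at most $L$ copies of the natural representation and its dual.

\begin{thm}[Theorems \ref{thm:main}, \ref{thm:level}, \ref{thm:tame}]\label{thm:intro}
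There are absolute constants $A$ and $L$ with the following properties.
\begin{enumerate}
\item
Let $\mcF$ be an irreducible lisse sheaf.
Suppose that its irreducible constituents under $G^{\circ}$ have dimension $d>1$.
Let $n\leq\log_{2}d$ be the number of simple factors of $G^{\circ}$ acting nontrivially on one such constituent, and let $r$ be the largest of their ranks.
Then
\[
d\leq(r+1)^{A}
\qquad\text{or}\qquad
h^{1}(\mcF)\geq\frac{d}{n(r+1)^{A}}.
\]
\item
Fix $h$.
Consider the pairs $(\mfs,V)$ which arise from Lie-irreducible sheaves with $h^{1}(\mcF)\leq h$, where the derived algebra $\mfs$ of the Lie algebra of $G$ is simple and $V$ is the monodromy representation.
For all but finitely many of these pairs, $\mfs$ is classical and $V$ has level at most $L$.
\item
In \textup{(2)}, one may replace $L$ by $2$ if one considers only tamely ramified sheaves, sheaves on curves of positive genus, and sheaves whose projective monodromy is ramified at four or more points.
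\end{enumerate}
\end{thm}

No condition is imposed on $p$, on $\ell$, or on the Swan conductors in (1) and (2).
In particular, in large rank, the spin representations and the middle exterior powers have exponentially large $h^{1}$ in every local system with dense monodromy.
Corollary \ref{cor:Fourier} gives an application to Fourier transforms in arbitrary characteristic.

We now describe the proof, supposing for simplicity that $G$ is a classical group with natural representation $W$ of dimension $N$.

The first step rewrites the Grothendieck--Ogg--Shafarevich formula.
We construct a positive measure $\nu$ on a maximal compact subgroup of $G$ such that
\[
\frac{h^{1}(V)}{\dim V}=2g-2+\int\Bigl(1-\frac{\Tr(x\mid V)}{\dim V}\Bigr)\,d\nu(x)
\]
for every nontrivial irreducible representation $V$, where $g$ is the genus of $C$.
Thus a pointwise inequality between characters gives an inequality between cohomology groups.

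The second step replaces the Hurwitz bound.
We show that the Euler characteristic of $\End(W)^{\otimes b}$ is strictly negative for an absolute constant $b$.
If it were not, then every inertia group of large order would have boundedly many invariants on $\End(W)^{\otimes4}$.
We rule this out using only that an inertia group is an extension of a procyclic group by a $p$-group.
Hence all inertia groups have order polynomial in $N$, and the integrality of conductors gives a contradiction.

The third step is an estimate for characters.
We show that the normalized character of any representation of large dimension is bounded by that of $\End(W)^{\otimes b}$, up to an arbitrarily large negative power of $N$.
The proof uses concentration of measure.

Counting invariants in tensor powers to detect the size of a group is the idea behind Larsen's alternative (\cite{Kat04}).
Character bounds for unitary groups which are uniform in the rank, of a different shape from ours, were obtained by Avni--Glazer--Larsen \cite{AGL24}.

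We close with two limitations.
We have not tried to optimize $A$ and $L$.
In particular, the bound $2$ in (3) is optimal (Remark \ref{rem:sharp}), but we do not know whether it holds for wildly ramified sheaves on $\mathbb{P}^{1}$ with at most three singular points.
Also, the theorem says nothing about sheaves with finite monodromy.

\medbreak
\noindent
\textbf{Notation.}\quad
We identify $\overline{\mathbb{Q}}_{\ell}$ with $\C$.
The genus of $C$ is denoted by $g$.
For a representation $V$ of the monodromy group, $h^{1}(V)$ is the invariant $h^{1}$ of the associated sheaf, and $f_{V}(x):=\Tr(x\mid V)/\dim V$ is the normalized character.
Haar measures on compact groups have mass one.
If a group $\Gamma$ is infinite, we put $1/|\Gamma|:=0$.
When $p=0$, a $p$-group means the trivial group.

\section{Ramification measures}\label{sec:measure}

\subsection{The measure attached to an inertia group}

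Let $\mcF$ be a lisse sheaf on $U$ whose monodromy group $G$ is reductive, and let $K$ be a maximal compact subgroup of $G$.
For a point $z\in C$, let $\Gamma_{z}\subset G$ be the image of an inertia group at $z$, and let $\Gamma_{z}^{v}$, for $v>0$, be the images of the ramification groups in the upper numbering.
The image of wild inertia is a finite normal $p$-subgroup of $\Gamma_{z}$ with procyclic quotient.
The groups $\Gamma_{z}^{v}$ are contained in it and are trivial for large $v$.

\begin{lem}\label{lem:measure}
Let $\Gamma$ be one of the groups $\Gamma_{z}$, $\Gamma_{z}^{v}$.
There exist a closed subgroup $R\subset K$ and a homomorphism $\eta\colon\R/2\pi\Z\rightarrow K$ commuting with $R$ with the following property.
Let $\mu_{\Gamma}$ be the image of the probability measure $(1+\cos\theta)\,dy\,d\theta/2\pi$ under $(y,\theta)\mapsto y\eta(\theta)$.
Then $\mu_{\Gamma}(\{1\})=1/|\Gamma|$, and
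\[
\frac{\dim V^{\Gamma}}{\dim V}=\int_{K}f_{V}\,d\mu_{\Gamma}
\]
for every algebraic representation $V$ of $G$.
\end{lem}

\begin{proof}
If $\Gamma$ is finite, take $R$ to be a conjugate of $\Gamma$ and $\eta=1$.

In general, $\Gamma$ is topologically generated by a finite normal subgroup $P$ and one element, with Jordan decomposition $su$.
Both $s$ and $u$ normalize $P$.
The Zariski closure of $\langle u\rangle$ is connected, so $u$ centralizes $P$.
The Zariski closure $R_{\C}$ of $\langle P,s\rangle$ is reductive, and so is its centralizer in $G$.
By the Jacobson--Morozov theorem, $u$ is the image of a nontrivial unipotent element under a homomorphism from $\SL_{2}$ to this centralizer.

Then $\dim V^{\Gamma}$ is the number of irreducible $\SL_{2}$-summands of $V^{R_{\C}}$.
This number is the sum of the multiplicities of the weights $0$ and $1$.
It is therefore computed by the stated integral, where $R$ is a maximal compact subgroup of $R_{\C}$ and $\eta$ is the compact diagonal torus of $\SL_{2}$, conjugated together into $K$.
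If $\Gamma$ is infinite, then $R\cdot\mathrm{Im}(\eta)$ has positive dimension, so $\mu_{\Gamma}(\{1\})=0$.
\end{proof}

\subsection{The Grothendieck--Ogg--Shafarevich formula}

Let $\nu$ be the restriction to $K\smallsetminus\{1\}$ of
\[
\sum_{z\in C\smallsetminus U}\Bigl(\mu_{\Gamma_{z}}+\int_{0}^{\infty}\mu_{\Gamma_{z}^{v}}\,dv\Bigr).
\]
It is a finite positive measure.
For a bounded measurable function $f$ on $K$, put
\[
e(f):=2g-2+\int(1-f)\,d\nu.
\]
The functional $e$ commutes with convex combinations and reverses inequalities between real functions.

\begin{prop}\label{prop:GOS}
For every algebraic representation $V$ of $G$,
\[
h^{1}(V)-2\dim V^{G}=e(f_{V})\dim V.
\]
\end{prop}

\begin{proof}
Since $G$ is reductive, the groups $H^{0}$ and $H^{2}$ both have dimension $\dim V^{G}$.
By the Grothendieck--Ogg--Shafarevich formula (see \cite[Chapter 2]{Kat88}), the left-hand side is
\[
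(2g-2)\dim V+\sum_{z}\bigl(\codim V^{\Gamma_{z}}+\Swan_{z}(V)\bigr).
\]
We have $\Swan_{z}(V)=\int_{0}^{\infty}\codim V^{\Gamma_{z}^{v}}\,dv$.
Now apply Lemma \ref{lem:measure}.
\end{proof}

\begin{rem}\label{rem:functorial}
We will use two compatibilities.
\begin{enumerate}
\item
By the Peter--Weyl theorem, Lemma \ref{lem:measure} determines $\mu_{\Gamma}$ on class functions.
Hence $e$, on class functions, is compatible with passing to a quotient of $G$.
\item
A subgroup $G_{1}\subset G$ of finite index defines a connected cover $C_{1}\rightarrow C$ which is \'etale over $U$, and hence a functional $e_{C_{1}}$.
Induction from $G_{1}$ corresponds to the direct image, so it preserves cohomology.
Therefore $e(f_{\Ind V})=e_{C_{1}}(f_{V})/[G:G_{1}]$.
\end{enumerate}
\end{rem}

\subsection{Natural representations and levels}\label{subsec:natural}

Let $\mfs$ be a complex simple Lie algebra.
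Let $K_{\mfs}$ be the automorphism group of its compact real form, which is a maximal compact subgroup of $\Aut(\mfs)$.
We call $\mfs$ \textit{classical} if it is $\mathfrak{sl}_{N}$, $\mathfrak{so}_{N}$ or $\mathfrak{sp}_{N}$ with $N\geq9$, and then we put $W:=\C^{N}$.
For the finitely many other $\mfs$, we put $W:=\mfs$ and $N:=\dim\mfs$.
In all cases, if $r$ is the rank of $\mfs$,
\begin{equation}\label{eq:N}
3\leq N\leq31r\leq(r+1)^{5}.
\end{equation}

Let $K'_{\mfs}:=K_{\mfs}^{\circ}$ if $\mfs$ is classical of type $\mathfrak{sl}_{N}$, and $K'_{\mfs}:=K_{\mfs}$ otherwise.
Then $W$ is a faithful projective unitary representation of $K'_{\mfs}$.
Define
\[
\beta(x):=
\begin{cases}
|\Tr(x\mid W)|^{2}/N^{2}&\text{if $x\in K'_{\mfs}$,}\\
0&\text{if $x\in K_{\mfs}\smallsetminus K'_{\mfs}$.}
\end{cases}
\]
We have $0\leq\beta\leq1$, and $\beta(x)=1$ only for $x=1$.
For an integer $a\geq1$, the function $\beta^{a}$ is the normalized character of
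\[
M_{a}:=\Ind_{K'_{\mfs}}^{K_{\mfs}}\End(W)^{\otimes a},
\]
which has dimension $N^{2a}$ or $2N^{2a}$.

Let $\kappa_{a}$ be the integral of $\beta^{a}$ over $K_{\mfs}^{\circ}$.
Then $\kappa_{1}=N^{-2}$, and
\begin{align}
\kappa_{a}&\leq(2a)!\,N^{-2a}&&\text{if $\mfs$ is classical and $N>2a$,}\label{eq:kappa1}\\
\kappa_{a}&=O(a^{-3/2})&&\text{if $\mfs$ is fixed and $a\rightarrow\infty$.}\label{eq:kappa2}
\end{align}
The first estimate follows from the first fundamental theorem of invariant theory.
The second holds because $\beta$ has a nondegenerate maximum at $1$ and $\dim\mfs\geq3$.

Suppose that $\mfs$ is classical and that $V$ is irreducible with highest weight $\lambda$.
Its \textit{level} is
\[
\lev(V):=
\begin{cases}
\sum_{i}c_{i}\min\{i,N-i\}&\text{for $\mathfrak{sl}_{N}$, where $\lambda=\sum_{i}c_{i}\omega_{i}$,}\\
\sum_{i}|\lambda_{i}|&\text{for $\mathfrak{so}_{N}$ and $\mathfrak{sp}_{N}$, where $\lambda=\sum_{i}\lambda_{i}\varepsilon_{i}$.}
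\end{cases}
\]
Here $\omega_{i}$ are the fundamental weights and $\varepsilon_{i}$ are the usual coordinates.
The level lies in $\frac{1}{2}\Z$, and it is at least $1$ if $V$ is nontrivial.

\section{Analysis of the tensor powers of the natural representation}\label{sec:tensor}

Throughout this section, $\mfs$ is simple and $\Aut(\mfs)^{\circ}\subset G\subset\Aut(\mfs)$.
We take $K\subset K_{\mfs}$.
For real $a>0$, put
\[
e_{a}:=e(\beta^{a}),
\qquad
\delta:=2g-2+\nu(K).
\]
Then $e_{a}$ is nondecreasing in $a$ and tends to $\delta$.
For integers $a\geq1$, Proposition \ref{prop:GOS} applied to $M_{a}$ gives
\begin{equation}\label{eq:Scott}
e_{a}\geq-2\kappa_{a},
\qquad
2N^{2a}e_{a}\in\Z.
\end{equation}
Our goal is to show that $e_{b}>0$ for an absolute constant $b$.

\subsection{Elements close to the identity}

\begin{lem}\label{lem:gap}
For every integer $a\geq1$,
\[
\delta-e_{a}=\int\beta^{a}\,d\nu\leq180aN\int\beta^{a}(1-\beta)\,d\nu=180aN(e_{a+1}-e_{a}).
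\]
\end{lem}

\begin{proof}
Put $\rho:=\sqrt{1-\beta}$.
This is a constant multiple of the Hilbert--Schmidt norm of $x-1$ on $M_{1}$.
Hence $\rho(xy)\leq\rho(x)+\rho(y)$ and $\rho(x^{-1})=\rho(x)$.

Every nontrivial closed subgroup $S\subset K_{\mfs}$ contains an element with $\rho\geq N^{-1/2}$.
This is clear if $S\not\subset K'_{\mfs}$.
Otherwise, $\End(W)^{S}$ is a proper semisimple subalgebra of $\End(W)$, so its dimension is at most $N^{2}-N$.
The mean of $\rho^{2}$ over $S$ is then at least $1/N$.

Put $\epsilon:=1/(6\sqrt{aN})$, $B:=\{0<\rho<\epsilon\}$ and $B':=\{\epsilon\leq\rho\leq4\epsilon\}$.
We claim that each measure $\mu$ of Lemma \ref{lem:measure} satisfies $\mu(B)\leq2\mu(B')$.
\begin{itemize}
\item
Suppose that $\eta=1$, so that $\mu$ is the Haar measure of $R$.
We may assume that $B\cap R$ contains an element $x$.
The first positive power $y$ of $x$ with $\rho(y)\geq2\epsilon$ satisfies $\rho(y)<3\epsilon$.
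Then $yB\subset B'$, so $\mu(B)\leq\mu(B')$.
\item
Suppose that $\eta\neq1$.
Some $\theta_{1}\in[0,\pi]$ has $\rho(\eta(\theta_{1}))\geq6\epsilon$, so $\rho(\eta(\theta_{1}/3))\geq2\epsilon$.
Hence $\rho(\eta(\theta_{0}))=2\epsilon$ for some $\theta_{0}\in[0,\pi/3]$.
Both sets $B\eta(\pm\theta_{0})$ lie in $B'$.
The mean of the two densities $1+\cos(\theta\pm\theta_{0})$ is
\[
1+\cos\theta\cos\theta_{0}\geq\tfrac{1}{2}(1+\cos\theta).
\]
This gives $\mu(B')\geq\frac{1}{2}\mu(B)$.
\end{itemize}

Thus $\nu(B)\leq2\nu(B')$.
On $B'$ we have $\beta^{a}\geq1-16a\epsilon^{2}\geq\frac{1}{2}$, so
\[
\nu(B)\leq4\epsilon^{-2}\int\beta^{a}(1-\beta)\,d\nu.
\]
Outside $B\cup\{1\}$ we have $\beta^{a}\leq\epsilon^{-2}\beta^{a}(1-\beta)$.
Since $5\epsilon^{-2}=180aN$, the lemma follows.
\end{proof}

\subsection{Invariants of inertia groups}

The next lemma is uniform in $p$.

\begin{lem}\label{lem:moment}
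Let $\Gamma\subset\PGL(W)$ have a finite normal $p$-subgroup $P$ with abelian quotient.
Suppose that $P$ and one further element generate a Zariski dense subgroup of $\Gamma$.
Put $m:=\dim(\End(W)^{\otimes4})^{\Gamma}$.
Then $N^{2}\leq m^{2m+1}$.
\end{lem}

\begin{proof}
Put $M:=\End(W)$.
It is self-dual, so
\[
\dim\End_{\Gamma}(M)\leq\dim\End_{\Gamma}(M\otimes M)=m.
\]
In particular, a $\Gamma$-stable direct sum decomposition of $M$ or of $M\otimes M$ has at most $m$ nonzero terms.

Let $P=P_{0}\supset P_{1}\supset\cdots$ be the lower central series.
The spaces $M^{P_{i}}$ form an increasing chain of $\Gamma$-stable direct summands, ending with $M$.
So there are at most $m$ strict inclusions in this chain.
The algebra $\End_{\Gamma}(M^{P})$ is the commutant of a single operator, so its dimension is at least $\dim M^{P}$.
Hence $\dim M^{P}\leq m$.
It now suffices to prove that
\[
\dim M^{P_{i+1}}\leq m^{2}\dim M^{P_{i}}.
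\]

Write $M^{P_{i+1}}=\bigoplus_{\chi\in\Sigma}M_{\chi}$, where $\Sigma$ is the set of characters of $P_{i}/P_{i+1}$ which occur.
The group $P$ acts trivially on $\Sigma$, so $\Gamma$ acts on $\Sigma$ through an abelian group.
By the first paragraph, there are at most $m$ orbits on $\Sigma$ and at most $m$ orbits on $\Sigma\times\Sigma$.
An abelian group acting transitively on a set $O$ has $|O|$ orbits on $O\times O$.
Thus each orbit in $\Sigma$ has at most $m$ elements, and $|\Sigma|\leq m^{2}$.

Let $\tilde{P}_{i}$ be the inverse image of $P_{i}$ in $\SL(W)$, and let $n_{\sigma}$ be the multiplicity in $W$ of its irreducible representation $\sigma$.
Then $M_{\chi}=\Hom_{\tilde{P}_{i}}(W\otimes\chi,W)$.
By the Cauchy--Schwarz inequality,
\[
\dim M_{\chi}=\sum_{\sigma}n_{\sigma}n_{\sigma\otimes\chi}\leq\sum_{\sigma}n_{\sigma}^{2}=\dim M^{P_{i}}.\qedhere
\]
\end{proof}

\subsection{A substitute for the Hurwitz bound}

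The contribution of a point $z$ to $\nu(K)$ is
\begin{equation}\label{eq:mass}
\nu_{z}:=1-\frac{1}{|\Gamma_{z}|}+\int_{0}^{\infty}\Bigl(1-\frac{1}{|\Gamma_{z}^{v}|}\Bigr)dv.
\end{equation}
If $\Gamma_{z}$ is finite, then $|\Gamma_{z}|\nu_{z}$ is the Artin conductor of the regular representation, that is, the exponent of the different (\cite[Chapter VI]{Ser79}).
In particular it is an integer.
We have $\nu_{z}\geq\frac{1}{2}$ at every ramified point, and $\nu_{z}\geq1$ at every wildly ramified point.

\begin{prop}\label{prop:Hurwitz}
\begin{enumerate}
\item
We have $\delta>0$.
\item
We have $\delta\geq c(\mfs)$, where $c(\mfs)>0$ depends only on $\mfs$.
\item
If $\mfs$ is classical and $N$ exceeds an absolute constant, then $\delta\geq N^{-48}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)
Choose an open normal subgroup of the image of $\pi_{1}(U)$ which meets trivially all the wild inertia groups and all the finite groups $\Gamma_{z}$.
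It defines a Galois cover $\tilde{C}\rightarrow C$, of degree $q$ and genus $\tilde{g}$.
Let $S\subset\tilde{C}$ be the set of points above those $z$ for which $\Gamma_{z}$ is infinite.
The pullback of $\mcF$ is lisse outside $S$ and tame along $S$.
By the Riemann--Hurwitz formula and \eqref{eq:mass},
\[
2\tilde{g}-2+|S|=q\delta.
\]
If this number were not positive, the tame fundamental group of $\tilde{C}\smallsetminus S$ would be abelian.
This is impossible, since the monodromy group of the pullback contains $\Aut(\mfs)^{\circ}$.

For the other assertions we may assume that $\delta\leq1$.
Then $\nu(K)\leq3$, so there are at most six ramified points.

(2)
Let $P$ be the wild inertia subgroup of $\Gamma_{z}$.
Choose a finite quotient $\overline{\Gamma}$ of $\Gamma_{z}$ into which $P$ injects.
The isomorphism class of the faithful representation $\mfs$ of $P$ is invariant under $\overline{\Gamma}$.
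Since $\overline{\Gamma}/P$ is cyclic, this representation extends to $\overline{\Gamma}$.
Adding a faithful character of $\overline{\Gamma}/P$, we get a faithful representation of $\overline{\Gamma}$ of dimension $\dim\mfs+1$.

By Jordan's theorem, the dimensions of the irreducible representations of $\overline{\Gamma}$ all divide an integer $J$ depending only on $\mfs$.
Each positive jump of the filtration $\Gamma_{z}^{v}$ is the slope of one of these representations.
Swan conductors are integers, so all the jumps lie in $J^{-1}\Z$.
Therefore
\[
J\nu_{z}=J\Bigl(1-\frac{1}{|\Gamma_{z}|}\Bigr)+\sum_{i\geq1}\Bigl(1-\frac{1}{|\Gamma_{z}^{i/J}|}\Bigr).
\]
Each nonzero expression in parentheses is at least $\frac{1}{2}$, and $J\nu(K)\leq3J$.
So $J\delta$ is an integer minus a sum of at most $6J$ reciprocals of positive integers.
The set of such sums is bounded and contains no strictly increasing infinite sequence.
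Hence the positive values of $J\delta$ are bounded away from zero.

(3)
We may assume that $\delta\leq N^{-8}$.
By \eqref{eq:Scott} and \eqref{eq:kappa1},
\[
\int\beta^{4}\,d\nu=\delta-e_{4}\leq(1+2\cdot8!)N^{-8}.
\]
Let $z$ be a ramified point.
Let $\Gamma\subset\Gamma_{z}$ be the subgroup of index at most two which lies in the complexification of $K'_{\mfs}$, and let $m$ be as in Lemma \ref{lem:moment}.
Then $\dim M_{4}^{\Gamma_{z}}\geq m$, so Lemma \ref{lem:measure} gives
\[
\int\beta^{4}\,d\nu\geq\frac{m}{2N^{8}}-\frac{1}{|\Gamma_{z}|}.
\]
For large $N$, Lemma \ref{lem:moment} shows that $m\geq4+4\cdot8!$.
Comparing the two inequalities, we get $|\Gamma_{z}|\leq N^{8}$.
Thus $\delta$ is a positive rational number whose denominator divides $\prod_{z}|\Gamma_{z}|\leq N^{48}$.
\end{proof}

\begin{prop}\label{prop:positive}
There is an absolute constant $b\in\Z_{>0}$ such that
\[
e_{b}\geq(\delta+2)N^{-3b}.
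\]
\end{prop}

\begin{proof}
Suppose that $e_{a+1}\leq0$ for an integer $a\geq1$.
Then $e_{a}\leq0$ as well, and Lemma \ref{lem:gap} and \eqref{eq:Scott} give
\[
\delta\leq\delta-e_{a}\leq360aN\kappa_{a}.
\]
If $\mfs$ is classical with $N$ large, then for $a=25$ this contradicts \eqref{eq:kappa1} and Proposition \ref{prop:Hurwitz} (3).
For each of the finitely many remaining $\mfs$, it contradicts \eqref{eq:kappa2} and Proposition \ref{prop:Hurwitz} (2) when $a$ is large.
So $e_{b}>0$ for all integers $b$ beyond an absolute constant.

For such $b$, we have $e_{b}\geq\frac{1}{2}N^{-2b}$ by \eqref{eq:Scott}.
Lemma \ref{lem:gap} with $a=b-1$, together with $-2\leq e_{b-1}\leq e_{b}$, gives
\[
\delta+2\leq e_{b}+180bN(e_{b}+2)+2\leq1000bN^{2b+1}e_{b}.
\]
Since $N\geq3$, we have $1000bN^{2b+1}\leq N^{3b}$ when $b$ is large enough.
\end{proof}

\section{Estimates for irreducible characters}\label{sec:characters}

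Let $V$ be a nontrivial irreducible representation of a simple Lie algebra $\mfs$.
In this section, $x$ denotes an element of $K_{\mfs}$.
If $x$ preserves the isomorphism class of $V$, then it acts on $V$ by a unitary operator, unique up to a scalar, and we put
\[
\varphi_{V}(x):=\frac{|\Tr(x\mid V)|}{\dim V}.
\]
All statements about $\varphi_{V}$ refer to such elements $x$.

\subsection{Reduction to highest weight vectors}

Let $H:=K_{\mfs}^{\circ}$, and fix a pinning of $\mfs$ compatible with the compact form.
Let $\sigma$ be the pinned automorphism in the component of $x$.
For $h\in H$, write $h^{-1}xh=y_{h}\sigma$ with $y_{h}\in H$.

By Schur's lemma, the average of the $H$-conjugates of an operator on $V$ is its normalized trace.
Moreover, $\sigma$ preserves the line spanned by a unit highest weight vector $v_{\lambda}$.
Hence
\begin{equation}\label{eq:hw}
\varphi_{V}(x)\leq\int_{H}|\langle y_{h}v_{\lambda},v_{\lambda}\rangle|\,dh.
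\end{equation}
The integrand is at most $1$.
It is multiplicative in $\lambda$, because $v_{\lambda+\lambda'}$ can be taken to be $v_{\lambda}\otimes v_{\lambda'}$.

\subsection{The case of a fixed Lie algebra}

\begin{lem}\label{lem:fixed}
Fix $\mfs$.
\begin{enumerate}
\item
There is $c>0$ such that $\varphi_{V}\leq1-c(1-\beta)$ for all nontrivial irreducible $V$.
\item
Let $\epsilon>0$.
If $\dim V$ is large enough, then $\varphi_{V}(x)\leq\epsilon$ whenever $\beta(x)\leq1-\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
For a fundamental weight $\omega_{i}$ and any $x\in K_{\mfs}$, put
\[
\psi_{i}(x,h):=|\langle y_{h}v_{\omega_{i}},v_{\omega_{i}}\rangle|,
\qquad
\Psi_{i,m}(x):=\int_{H}\psi_{i}(x,h)^{m}\,dh.
\]
If $\lambda=\sum c_{i}\omega_{i}$, then $\varphi_{V}\leq\Psi_{i,c_{i}}$ for every $i$, by \eqref{eq:hw}.

We claim that $\psi_{i}(x,\cdot)$ is not identically $1$ if $x\neq1$.
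Suppose that it is.
Let $\mfp_{i}$ be the maximal parabolic subalgebra attached to $\omega_{i}$, and write $\sigma^{-1}\mfp_{i}=\mfp_{i'}$.
Then $x(h\mfp_{i'})=h\mfp_{i}$ for all $h\in H$.
So $\mfp_{i}$ and $\mfp_{i'}$ have the same stabilizer in $H$, which forces $i=i'$.
Thus $x$ acts trivially on the orbit $H\mfp_{i}$.
As $H$ acts faithfully on this orbit, $x$ centralizes $H$, and so $x=1$.
This proves the claim.

The function $\psi_{i}^{2}$ is real analytic.
So for $x\neq1$ we have $\psi_{i}(x,h)<1$ for almost all $h$, and $\Psi_{i,m}(x)$ decreases to $0$ as $m\rightarrow\infty$.
By Dini's theorem, the convergence is uniform on $\{\beta\leq1-\epsilon\}$.
This proves (2), since $\max_{i}c_{i}$ tends to infinity with $\dim V$.

For (1), choose $i$ with $c_{i}\geq1$.
Then $\varphi_{V}\leq\Psi_{i,1}\leq\frac{1}{2}(1+\Psi_{i,2})$.
On $H$, the function $\Psi_{i,2}$ is a convex combination of normalized characters, not all trivial.
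So it has a nondegenerate maximum at $1$, while $1-\beta$ vanishes there to second order.
Since $\Psi_{i,2}<1$ elsewhere on $K_{\mfs}$, compactness shows that $1-\Psi_{i,2}$ is at least a positive multiple of $1-\beta$.
\end{proof}

\subsection{The case of classical Lie algebras of large rank}

Here we replace $H$ by its cover $\SU(N)$, $\SO(N)$ or $\Sp(N/2)$, with the Hilbert--Schmidt metric, and write $\E$ for the integral over $H$.
These groups satisfy a logarithmic Sobolev inequality with constant $O(1/N)$ (\cite[Chapter 5]{Mec19}).
We use two standard consequences, in which $c_{0},C_{0}>0$ are absolute constants:
\begin{itemize}
\item
$\E|f-\E f|^{2}\leq C_{0}N^{-1}\E|\nabla f|^{2}$ for every smooth function $f$;
\item
if $f$ is real and $1$-Lipschitz, then $|f-\E f|\leq\xi$ outside a set of measure at most $2\exp(-c_{0}N\xi^{2})$.
\end{itemize}

\begin{lem}\label{lem:large}
Let $t>0$.
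Suppose that $\mfs$ is classical, that $N$ is large enough in terms of $t$, and that $\lev(V)>2t$.
Then
\[
\varphi_{V}(x)\leq\max\{\beta(x),N^{-9/10}\}^{t}.
\]
\end{lem}

\begin{proof}
Put $\Delta:=1-\beta(x)$ and $l:=\lev(V)$.

\textit{Step 1: reduction to one random variable.}
The weight $2\lambda$ is a sum of highest weights occurring in exterior powers of $W$.
Hence, for $y\in H$,
\[
|\langle yv_{\lambda},v_{\lambda}\rangle|^{2}=\prod_{E}|\det(P_{E}\,y|_{E})|,
\]
where $P_{E}$ is the orthogonal projection onto $E$, and $E$ runs over a list of coordinate subspaces with
\[
\dim E\leq N/2,
\qquad
\sum_{E}\dim E=2l.
\]
These subspaces are isotropic in the orthogonal and symplectic cases.
For $\mathfrak{sl}_{N}$, they are spanned by the first or the last few basis vectors; we have used that complementary minors of a unitary matrix have the same absolute value.

Apply Hadamard's inequality to each determinant, and then H\"older's inequality to \eqref{eq:hw}.
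We obtain
\[
\varphi_{V}(x)\leq\E\,Y^{l/2},
\qquad
Y(h):=\|P_{E}\,y_{h}u\|^{2},
\]
for some $E$ in the list and some basis vector $u\in E$.
Put $s:=\dim E$, so that $s\leq\min\{2l,N/2\}$.
Note that $0\leq Y\leq1$ and that $\sqrt{Y}$ is $2$-Lipschitz.

\textit{Step 2: moments.}
We show that, for an absolute constant $C_{1}$,
\begin{equation}\label{eq:moments}
\E(1-Y)\geq\Bigl(1-\frac{s}{N}\Bigr)\Bigl(1-\frac{C_{1}}{N}\Bigr)\Delta,
\qquad
\E(1-Y)^{2}\leq C_{1}\Delta^{2}.
\end{equation}

Suppose first that $x\in K'_{\mfs}$, and represent it by a unitary operator $T$ on $W$.
If $\sigma\neq1$, then $\mfs=\mathfrak{so}_{N}$ and the last coordinate of $\lambda$ is zero, so $\sigma$ fixes $E$ pointwise.
In all cases, therefore, $Y=\|P_{hE}Thu\|^{2}$.
Put
\[
\tau:=\Tr(T)/N,
\qquad
\alpha(h):=\langle Thu,hu\rangle,
\qquad
Z(h):=\|(T-\tau)hu\|^{2}.
\]
By Schur's lemma, $\E\alpha=\tau$ and $\E Z=1-|\tau|^{2}=\Delta$.
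Since $\alpha-\tau=\langle(T-\tau)hu,hu\rangle$, we have $|\nabla\alpha|^{2}=O(Z)$.
Hence $\E|\alpha-\tau|^{2}=O(\Delta/N)$, and
\[
\E(1-|\alpha|^{2})\geq(1-C_{1}/N)\Delta.
\]
The stabilizer of $u$ in $H$ acts irreducibly on a subspace of $u^{\perp}$ which has dimension at least $N-2$ and contains $E\cap u^{\perp}$.
So the average of $Y$ over a coset of this stabilizer is at most
\[
|\alpha|^{2}+\frac{s-1}{N-2}(1-|\alpha|^{2})\leq|\alpha|^{2}+\frac{s}{N}(1-|\alpha|^{2}).
\]
This gives the first inequality in \eqref{eq:moments}.

For the second, note that $1-Y\leq Z$ because $hu\in hE$.
In an orthonormal eigenbasis of $T$, we have $Z=\sum_{i}q_{i}|(hu)_{i}|^{2}$, where $q_{i}\geq0$ and $\sum_{i}q_{i}=N\Delta$.
Each coordinate $(hu)_{i}$ is $1$-Lipschitz with mean zero, so its fourth moment is $O(N^{-2})$.
The Cauchy--Schwarz inequality gives $\E Z^{2}=O(\Delta^{2})$.

Suppose next that $x\notin K'_{\mfs}$.
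Then $\mfs=\mathfrak{sl}_{N}$ and $\Delta=1$, so the second inequality is trivial.
Both $x$ and $\sigma$ are conjugations by antiunitary operators, and the operator for $\sigma$ reverses the order of the basis, up to signs.
Thus $Y=\|P_{hE}Thu'\|^{2}$, where $T$ is antiunitary and $u'$ is a unit vector orthogonal to $E$.
Averaging over the stabilizer of $u'$ gives $\E Y\leq s/(N-1)$, which implies the first inequality.

\textit{Step 3: conclusion.}
Let $t'$ be the least element of $\frac{1}{4}\Z$ greater than $t$, so that $l/2\geq t'$.
Call $s$ \textit{small} if $s\leq N^{1/20}$.
Put $t'':=t'$ if $s$ is small, and $t'':=3t'$ otherwise.
In both cases $t''\leq l/2$ for large $N$.
By \eqref{eq:moments},
\[
t''\,\E(1-Y)\geq(t'-o(1))\Delta,
\]
where $o(1)$ tends to zero as $N\rightarrow\infty$, uniformly in $V$ and $x$.
We have
\[
Y^{t''}\leq\exp(-t''(1-Y))\leq1-t''(1-Y)+t''^{2}(1-Y)^{2}.
\]
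Therefore
\[
\varphi_{V}(x)\leq1-(t'-o(1))\Delta+9C_{1}t'^{2}\Delta^{2}.
\]
Since $t'>t$, there is $\Delta_{0}\in(0,\frac{1}{2})$, depending only on $t$, such that this is at most $(1-\Delta)^{t}$ when $\Delta\leq\Delta_{0}$ and $N$ is large.

It remains to treat $\Delta>\Delta_{0}$.
Put $\gamma:=\max\{\beta(x),N^{-9/10}\}$, so that $\gamma\leq1-\Delta_{0}$.
By concentration,
\[
\sqrt{Y}\leq\sqrt{\E Y}+N^{-0.47}
\]
outside a set $X$ whose measure decays faster than any power of $N$.
\begin{itemize}
\item
If $s$ is small, then $\E Y\leq\beta(x)+2N^{-19/20}$ by \eqref{eq:moments}.
So $Y\leq(1+o(1))\gamma$ outside $X$, and $\E Y^{t'}\leq(1+o(1))\gamma^{t'}\leq\gamma^{t}$.
\item
If $s$ is not small, then $\E Y\leq1-\Delta_{0}/3$, so $Y\leq1-\Delta_{0}/4$ outside $X$.
Also $l/2\geq N^{1/20}/4$.
Hence $\E Y^{l/2}$ decays faster than any power of $N$, and it is at most $\gamma^{t}$.\qedhere
\end{itemize}
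\end{proof}

\begin{cor}\label{cor:dimension}
In the situation of Lemma \ref{lem:large}, with $t\geq1$ and $N$ large in terms of $t$, we have $\dim V\geq\frac{1}{2}N^{9t/10}$.
\end{cor}

\begin{proof}
By the orthogonality relations and \eqref{eq:kappa1},
\[
(\dim V)^{-2}=\int_{H}\varphi_{V}^{2}\leq\kappa_{\lfloor2t\rfloor}+N^{-9t/5}\leq2N^{-9t/5}.\qedhere
\]
\end{proof}

\subsection{A uniform estimate}

\begin{prop}\label{prop:character}
Given $b,B\geq1$, there is $A_{0}$ with the following property.
Let $\mfs$ be any simple Lie algebra, $V$ a nontrivial irreducible representation, and $m\geq1$ a real number with $(\dim V)^{m}\geq(mN)^{A_{0}}$.
Then
\[
\varphi_{V}^{m}\leq\beta^{b}+(mN)^{-B}.
\]
\end{prop}

\begin{proof}
Choose an integer $L_{0}\geq3b$ such that $N^{9\xi/10}\geq(3\xi N)^{B}$ for all $\xi\geq L_{0}/3$ and all $N\geq3$.
We require that $A_{0}\geq2L_{0}$.

Suppose that $\mfs$ is classical.
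The description of $2\lambda$ in the proof of Lemma \ref{lem:large} shows that the representation with highest weight $2\lambda$ has dimension at most $N^{2\lev(V)}$.
The same bound then holds for $V$, so $m\lev(V)\geq L_{0}$.
Put $t:=\frac{1}{3}\min\{\lev(V),L_{0}\}$, which takes only finitely many values.
Then $\xi:=mt\geq\frac{1}{3}\max\{m,L_{0}\}$.
For $N$ large in terms of $L_{0}$, Lemma \ref{lem:large} gives
\[
\varphi_{V}^{m}\leq\beta^{\xi}+N^{-9\xi/10}\leq\beta^{b}+(mN)^{-B}.
\]

Finitely many $\mfs$ remain, and we fix one of them.
By Lemma \ref{lem:fixed} (1), $\varphi_{V}^{m}\leq\exp(-cm(1-\beta))$.
If $m$ is at least a suitable $m_{0}$, then this is at most $\beta^{b}$ where $\beta\geq\frac{1}{2}$, and at most $(mN)^{-B}$ elsewhere.

If $m<m_{0}$, then $\dim V\geq3^{A_{0}/m_{0}}$.
For large $A_{0}$, we may thus apply Lemma \ref{lem:fixed} (2) with $\epsilon:=(m_{0}N)^{-B}/b$.
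Where $\beta\leq1-\epsilon$, we get $\varphi_{V}^{m}\leq\epsilon$.
Elsewhere, $\varphi_{V}^{m}\leq1\leq\beta^{b}+b\epsilon$.
\end{proof}

\section{Monodromy groups and first cohomology}\label{sec:main}

\subsection{Main Theorem}

\begin{thm}\label{thm:main}
There is an absolute constant $A$ with the following property.
Let $\mcF$, $d$, $n$ and $r$ be as in Theorem \ref{thm:intro} \textup{(1)}.
If $d>(r+1)^{A}$, then
\[
h^{1}(\mcF)\geq\frac{d}{n(r+1)^{A}}.
\]
\end{thm}

\begin{proof}
Let $V$ be the monodromy representation.
It is irreducible, so $G$ is reductive.
By Clifford theory, $V$ is induced from one of its $G^{\circ}$-isotypic components.
Induction preserves $h^{1}$, so after replacing $C$ by a cover we may assume that $V$ is $G^{\circ}$-isotypic.
Then
\[
V=V_{1}\otimes\cdots\otimes V_{n}\otimes V',
\]
where $V_{i}$ is a nontrivial irreducible representation of the $i$-th simple factor $\mfs_{i}$, and $V'$ is a multiplicity space.
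Let $N_{i}$ and $\beta_{i}$ be attached to $\mfs_{i}$ as in Section \ref{subsec:natural}.
Define real numbers $m_{i}$ by $(\dim V_{i})^{m_{i}}=d$.
Then $1\leq m_{i}\leq\log_{2}d$ and $\sum_{i}1/m_{i}=1$.

Let $b$ be as in Proposition \ref{prop:positive}, put $B:=3b+1$, and take $A_{0}\geq2B$ as in Proposition \ref{prop:character}.
If $A$ is large enough, then the hypothesis $d>(r+1)^{A}$ and \eqref{eq:N} imply that
\begin{equation}\label{eq:large-d}
d\geq(m_{i}N_{i})^{A_{0}}\qquad\text{for all $i$.}
\end{equation}

An element $x\in K$ permutes the factors $\mfs_{i}$.
Put $t_{i}(x):=\varphi_{V_{i}}(x)$ if $x$ preserves $\mfs_{i}$, and $t_{i}(x):=(\dim V_{i})^{-1/2}$ otherwise.
The normalized trace of $x$ factors over $V'$ and the cycles of this permutation.
A cycle of length $q\geq2$ through $i$ contributes at most $(\dim V_{i})^{1-q}\leq(\dim V_{i})^{-q/2}$ in absolute value.
By the weighted inequality of arithmetic and geometric means,
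\begin{equation}\label{eq:AMGM}
|f_{V}(x)|\leq\prod_{i}t_{i}(x)\leq\sum_{i}\frac{1}{m_{i}}\,t_{i}(x)^{m_{i}}.
\end{equation}

Let $O$ be an orbit of $G$ on $\{1,\ldots,n\}$.
The numbers $m_{i}$ and $N_{i}$ are constant on $O$; call them $m$ and $N$.
Note that $|O|\leq m$.
For an integer $a\geq1$, put
\[
F_{a}(x):=\frac{1}{|O|}\sum_{\substack{i\in O\\ x\mfs_{i}=\mfs_{i}}}\beta_{i}(x)^{a}.
\]
The limit $F_{\infty}(x)$, as $a\rightarrow\infty$, is the proportion of $i\in O$ such that $x$ acts trivially on $\mfs_{i}$.
If $x$ moves $\mfs_{i}$, then $t_{i}(x)^{m}=d^{-1/2}\leq(mN)^{-B}$ by \eqref{eq:large-d}.
If $x$ preserves $\mfs_{i}$, then Proposition \ref{prop:character} applies.
If $x$ acts trivially on $\mfs_{i}$, then $t_{i}(x)=\beta_{i}(x)=1$.
Hence
\begin{equation}\label{eq:orbit}
\frac{1}{|O|}\sum_{i\in O}t_{i}^{m}\leq\Phi_{O}:=F_{b}+(mN)^{-B}(1-F_{\infty}).
\end{equation}

We now bound $e(\Phi_{O})$ from below.
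Fix $i\in O$.
The stabilizer of $\mfs_{i}$ in $G$ defines a cover of $C$ of degree $|O|$.
Its action on $\mfs_{i}$ defines a sheaf on this cover to which Section \ref{sec:tensor} applies.
Let $e_{a}$ and $\delta>0$ be the invariants of that sheaf.
The function $F_{a}$ is the normalized character of the representation of $G$ induced from $M_{a}$.
By Remark \ref{rem:functorial}, $e(F_{a})=e_{a}/|O|$.
Letting $a\rightarrow\infty$, we get
\[
\int(1-F_{\infty})\,d\nu=\frac{\delta}{|O|}+2-2g\leq\delta+2.
\]
Proposition \ref{prop:positive} now gives
\[
e(\Phi_{O})\geq(\delta+2)\Bigl(\frac{N^{-3b}}{|O|}-(mN)^{-3b-1}\Bigr)\geq\frac{N^{-3b}}{|O|}\geq\frac{1}{n(r+1)^{15b}},
\]
where we used $|O|\leq m$, $N\geq3$ and \eqref{eq:N}.

By \eqref{eq:AMGM} and \eqref{eq:orbit}, $|f_{V}|$ is bounded by a convex combination of the functions $\Phi_{O}$.
Since $V^{G}=0$, Proposition \ref{prop:GOS} yields
\[
\frac{h^{1}(\mcF)}{\dim V}\geq e(|f_{V}|)\geq\frac{1}{n(r+1)^{15b}}.
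\]
As $\dim V\geq d$, the theorem follows once $A\geq15b$.
\end{proof}

\subsection{The case of a simple monodromy Lie algebra}

In this subsection, $\mcF$ is Lie-irreducible, and the derived algebra $\mfs$ of the Lie algebra of $G$ is simple.
We regard the monodromy representation $V$ as a representation of $\mfs$.

\begin{thm}\label{thm:level}
There is an absolute constant $L$ such that, for each $h$, all but finitely many of the pairs $(\mfs,V)$ arising from sheaves with $h^{1}(\mcF)\leq h$ have $\mfs$ classical and $\lev(V)\leq L$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, $\dim V\leq(h+1)(r+1)^{A}$.
So each $\mfs$ occurs in only finitely many pairs.
We may thus assume that $\mfs$ is classical and that $N$ is as large as we wish in terms of $h$.
Then $\dim V\leq N^{A+1}$.
Corollary \ref{cor:dimension} with $t=2(A+1)$ shows that $\lev(V)\leq4(A+1)$.
\end{proof}

\begin{thm}\label{thm:tame}
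Suppose that $\mcF$ is tamely ramified, or that $g\geq1$, or that the projective monodromy of $\mcF$ is ramified at four or more points.
If $\mfs$ is classical, $N$ exceeds an absolute constant, and $\lev(V)\geq3$, then
\[
h^{1}(\mcF)\geq\frac{\dim V}{42000\,N}.
\]
Consequently, Theorem \ref{thm:level} holds with $L=2$ for such sheaves.
\end{thm}

\begin{proof}
We use the notation of Section \ref{sec:tensor} for the image of $G$ in $\Aut(\mfs)$.
By Schur's lemma, this image is the projective monodromy group.

We first check that $\delta\geq\frac{1}{42}$.
We know that $\delta>0$.
If there is no wild ramification, then $\delta=2g-2+\sum_{z}(1-1/|\Gamma_{z}|)$, and the inequality is the classical one of Hurwitz.
Otherwise, one point has $\nu_{z}\geq1$, and either $g\geq1$ or three further points have $\nu_{z}\geq\frac{1}{2}$.
Then $\delta\geq\frac{1}{2}$.

Lemma \ref{lem:large} with $t=\frac{5}{4}$ gives $\varphi_{V}\leq\beta^{5/4}+N^{-9/8}$.
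By Proposition \ref{prop:GOS} and Remark \ref{rem:functorial},
\[
\frac{h^{1}(\mcF)}{\dim V}\geq e_{5/4}-(\delta+2)N^{-9/8}.
\]
Since $\beta(1-\beta)\leq4(\beta-\beta^{5/4})$, Lemma \ref{lem:gap} with $a=1$ gives
\[
\delta-e_{1}\leq720N(e_{5/4}-e_{1}).
\]
We also have $e_{1}\geq-2N^{-2}$ by \eqref{eq:Scott}.
Hence, for large $N$,
\[
\frac{h^{1}(\mcF)}{\dim V}\geq\frac{\delta}{720N}-\frac{2}{N^{2}}-\frac{\delta+2}{N^{9/8}}\geq\frac{\delta}{1000N}\geq\frac{1}{42000\,N}.
\]

By Corollary \ref{cor:dimension}, $\dim V\geq\frac{1}{2}N^{9/8}$.
So $h^{1}(\mcF)$ tends to infinity with $N$.
For large $N$, a level smaller than $3$ is an integer.
The last assertion now follows as in the proof of Theorem \ref{thm:level}.
\end{proof}

\subsection{Examples and an application}

\begin{rem}\label{rem:sharp}
\begin{enumerate}
\item
The value $L=2$ in Theorem \ref{thm:tame} cannot be lowered.
An irreducible tame hypergeometric sheaf $\mathcal{H}$ of rank $N$ has local monodromies whose centralizers have dimensions $N$, $N$ and $(N-1)^{2}+1$.
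Hence $h^{1}(\End\mathcal{H})=0$.
There are such sheaves of arbitrarily large rank with $\mfs$ of each of the types $\mathfrak{sl}_{N}$, $\mathfrak{so}_{N}$ and $\mathfrak{sp}_{N}$ (\cite{BH89}, \cite[Chapter 8]{Kat90}).
The nontrivial constituents of $\End\mathcal{H}$ have level $2$.
\item
The lower bound in Theorem \ref{thm:main} must depend on $r$, however large $d$ is.
The Kloosterman sheaf of rank $N$ is lisse on $\mathbb{G}_{m}$, is tame at $0$, and has slope $1/N$ at $\infty$.
For odd $p$, its monodromy group is $\SL_{N}$ or $\Sp_{N}$ (\cite[Chapter 11]{Kat88}).
Every nontrivial irreducible representation $V$ of this group satisfies $h^{1}(V)\leq\Swan_{\infty}(V)\leq\dim V/N$.
\end{enumerate}
\end{rem}

\begin{cor}\label{cor:Fourier}
Let $p$ be any prime.
Let $\mcG$ be an irreducible middle extension sheaf of generic rank $q$ on $\mathbb{A}^{1}$, which is not the Artin--Schreier sheaf of a polynomial of degree at most one.
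Suppose that its Fourier transform $\mcF$ is Lie-irreducible of generic rank $d\geq2$.
Then the monodromy group of $\mcF$ has a simple factor whose rank $r$ satisfies
\[
(r+1)^{A}\geq\frac{d}{q\log_{2}d}.
\]
\end{cor}

\begin{proof}
The sheaf $\mcF$ is a middle extension, and by Fourier inversion $H^{1}_{c}(\mathbb{A}^{1},\mcF)$ has the same dimension as the stalk of $\mcG$ at $0$ (\cite[Chapter 7]{Kat90}).
This cohomology group surjects onto $H^{1}(\mathbb{P}^{1},j_{\ast}\mcF)$.
So $h^{1}(\mcF)\leq q$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
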